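\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newenvironment{tfae}
{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
{\end{enumerate}}

\newcommand{\defn}{\textbf}
\newcommand{\X}{\mathbb{X}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bigbox}{\mathop{\square}\nolimits}
\DeclareMathOperator{\arr}{Arr}
\DeclareMathOperator{\grph}{Grph}
\DeclareMathOperator{\epi}{Epi}
\DeclareMathOperator{\mono}{Mono}
\DeclareMathOperator{\Eq}{Eq}
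\DeclareMathOperator{\K}{Ker}
\DeclareMathOperator{\EqFork}{EqFork}
\DeclareMathOperator{\CoeqFork}{CoeqFork}
\DeclareMathOperator{\KerSeq}{KerSeq}
\DeclareMathOperator{\CokerSeq}{CokerSeq}

\title[A short proof of the $3^n$-Lemma]{Cubic extensions and distributive lattices:\\
a short proof of the $3^n$-Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E13, 18G50, 06D05, 08B10}
\keywords{$3\times 3$-Lemma; cubic extension; distributive lattice; exact Mal'tsev category; semi-abelian category.}

\begin{document}

\begin{abstract}
Simeu and Van der Linden proved that $n$ equivalence relations on an object of an exact Mal'tsev category induce an $n$-cubic extension, or equivalently a $3^n$-diagram, precisely when they satisfy certain distributive laws. We give a short proof of this theorem, in both its denormalised and its pointed form.

The method is to take limits of a cube over the upward closed sets of its vertices. For an extension, these limits map a lattice of sets homomorphically into the lattice of equivalence relations, and distributivity follows at once. The converse is a single induction, whose step is a one-line calculation in a modular lattice.
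\end{abstract}

\maketitle

\section{Overview}
Any two normal subgroups $K$ and $L$ of a group $X$ fit into a $3\times 3$-diagram, as in Figure~\ref{Figure 3x3}. Three normal subgroups need not fit into a $3\times3\times3$-diagram: three distinct lines through the origin of a plane already fail to do so.
\begin{figure}[ht]
$\xymatrix@R=1.6em@C=2em{
K\wedge L \ar[r] \ar[d] & K \ar[r] \ar[d] & K/(K\wedge L) \ar[d]\\
L \ar[r] \ar[d] & X \ar[r] \ar[d] & X/L \ar[d]\\
L/(K\wedge L) \ar[r] & X/K \ar[r] & X/(K\vee L)}$
\caption{Three short exact rows and three short exact columns.}\label{Figure 3x3}
\end{figure}

The obstruction was determined in all dimensions by Simeu and Van der Linden~\cite{SVdL}, who thereby extended Bourn's pointed and denormalised $3\times 3$-Lemmas~\cite{Bourn2001,Bourn2003}. Let $(R_i)_{i\in n}$ be equivalence relations on an object $X$ of an exact Mal'tsev category. Their \emph{$3^n$-Lemma} says that the cube of quotients of $X$ by the joins of the $R_i$ is an \emph{$n$-cubic extension} if and only if its kernel pairs complete it to a \emph{$3^n$-diagram}, and that this happens if and only if
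\begin{equation}\label{Eq D}\tag{D}
\Big(\bigwedge_{j\in J_0}R_j\Big)\wedge\bigvee_{i=1}^k\Big(\bigwedge_{j\in J_i}R_j\Big)
=\bigvee_{i=1}^k\Big(\bigwedge_{j\in J_0\cup J_i}R_j\Big)
\end{equation}
for all $k\geq 1$ and all pairwise disjoint $J_0,\dots,J_k\subseteq n$.

The proof in~\cite{SVdL} lowers the dimension by replacing $X$ with $R_{n-1}$ and each $R_i$ with a double relation $R_i\mathbin{\square}R_{n-1}$. It must then show that \eqref{Eq D} survives this change. That takes a separate study of the case $n=3$ and three propositions on the operation~$\square$. The converse uses a further induction, based on six closure properties of extensions \cite[3.17--3.22]{SVdL}.

Here we show that all of these steps can be left out. For a cube $F$ with initial vertex $X$ and an upward closed set $U$ of vertices, consider the limit $F[U]$ of $F$ over~$U$. Unions of such sets become pullbacks, and this has two consequences.
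\begin{enumerate}
\item If $F$ is an extension, then the map sending $U$ to the kernel pair of $X\to F[U]$ turns unions into meets and intersections into joins. So the $R_i$ lie in a homomorphic image of a lattice of sets, where every distributive law holds.
\item If \eqref{Eq D} holds, then the limits which occur in the definition of an extension can be computed one pullback at a time, and each of them is a quotient of~$X$.
\end{enumerate}
Both arguments take place in the lattice of equivalence relations on the one object~$X$, and neither treats $n=3$ separately. The same pullbacks relate extensions to $3^n$-diagrams. They do so for kernels as well as for kernel pairs, so the pointed case needs no higher-dimensional normalisation.

Section~\ref{Section Introduction} recalls the background, which concerns only the modular law and commutative squares, and discusses earlier work. Section~\ref{Section Maltsev} proves the denormalised $3^n$-Lemma (Theorem~\ref{Theorem Denormalised}), with the two arguments above forming the proof of Theorem~\ref{Theorem Distributive}. Section~\ref{Section Semiabelian} proves the pointed $3^n$-Lemma (Theorem~\ref{Theorem Pointed}), and Section~\ref{Section Final} contains two closing remarks.

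\section{Introduction}\label{Section Introduction}
Throughout, $\X$ is a Barr exact Mal'tsev category, $n\geq 1$, and we identify $n$ with the set $\{0,\dots,n-1\}$.

\subsection{Quotients and squares}\label{Subsection Context}
Regular epimorphisms in $\X$ are stable under pullbacks, composites and finite products, and $g$ is a regular epimorphism whenever $g\circ f$ is. We write $\Eq(f)$ for the kernel pair of $f$, and $X/R$ for the quotient by an equivalence relation~$R$. A reflexive graph has a coequaliser, namely the quotient by its image. By~\cite{CLP,CKP}, the equivalence relations on $X$ form a lattice in which $R\vee S=R\circ S$, and this lattice is \defn{modular}:
\[
R\leq T\quad\Longrightarrow\quad (R\vee S)\wedge T=R\vee(S\wedge T).
\]

A semi-abelian category~\cite{JMT,BB} is exact Mal'tsev and has cokernels, and each of its regular epimorphisms is the cokernel of its kernel. There, $R\mapsto\K(X\to X/R)$ is an isomorphism onto the lattice of normal subobjects of $X$.

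The following facts about squares are standard~\cite{CKP,Bourn2003,EGVdL}.

\begin{lemma}\label{Lemma Square}
Consider a commutative square of regular epimorphisms
\[
\xymatrix@=1.8em{X \ar[r]^-{s} \ar[d]_-{r} & Z \ar[d]^-{v}\\ Y \ar[r]_-{u} & W}
\]
and put $R=\Eq(r)$, $S=\Eq(s)$, $T=\Eq(u\circ r)$. The comparison morphism $w\colon X\to Y\times_WZ$ has kernel pair $R\wedge S$, and the following are equivalent:
\begin{tfae}
\item $w$ is a regular epimorphism;
\item $T=R\vee S$;
\item the induced morphism $\Eq(s)\to\Eq(u)$ is a regular epimorphism.
\end{tfae}
When $\X$ is semi-abelian, they are also equivalent to:
\begin{tfae}\setcounter{enumi}{3}
\item the induced morphism $\K(s)\to\K(u)$ is a regular epimorphism.
\end{tfae}
\end{lemma}
\begin{proof}
The kernel pair of $w$ is that of $\langle r,s\rangle$, which is $R\wedge S$. By \cite[Theorem~5.2]{CKP}, $w$ is a regular epimorphism if and only if $T=R\circ S$. This is (i)~$\Leftrightarrow$~(ii).

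The morphism in (iii) is a pullback of $w\times w$ followed by a pullback of $v$, and the one in (iv) is a pullback of $w$. So (i) implies both. Conversely, assume (iii) or~(iv). The quotient $Y\to X/(R\vee S)$ coequalises $\Eq(u)$, or vanishes on $\K(u)$, because it does so after composition with the given epimorphism. It therefore factors through~$u$. Thus $T\leq R\vee S$, and the other inequality is clear.
\end{proof}

\subsection{Cubic extensions}\label{Subsection Extensions}
Let $2^n$ be the set of subsets of $n$, ordered by inclusion. An \defn{$n$-cube} is a functor $F\colon 2^n\to\X$. Its \defn{initial ribs} are the edges $f_i\colon F_\emptyset\to F_{\{i\}}$. For $I\subsetneq n$, its \defn{matching morphism} at $I$ is the canonical morphism
\[
\mu_I\colon F_I\to M_I(F)=\lim_{K\supsetneq I}F_K.
\]
The cube $F$ is an \defn{$n$-cubic extension}, or just an \defn{extension}, when every $\mu_I$ is a regular epimorphism. This agrees with the inductive definition used in~\cite{EGVdL,SVdL}, by \cite[Proposition~1.16]{EGoeVdL}. For completeness we verify this in Subsection~\ref{Subsection Inductive}.

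\subsection{Tuples of equivalence relations}\label{Subsection Tuples}
For an $n$-tuple $R=(R_i)_{i\in n}$ of equivalence relations on $X$ and $I$, $J\subseteq n$, we write
\[
R_I=\bigvee_{i\in I}R_i\qquad\text{and}\qquad R^J=\bigwedge_{j\in J}R_j.
\]
The \defn{induced cube} $Q(R)$ has vertices $Q(R)_I=X/R_I$. It is the cube of iterated pushouts of the quotients $X\to X/R_i$. Following~\cite{SVdL}, we call $R$ \defn{distributive} when it satisfies all identities~\eqref{Eq D}. The same term applies to tuples of normal subobjects.

The $n$-fold equivalence relation $\bigbox_{i\in n}R_i$ is the largest one over the $R_i$; see~\cite{RVdL}. It has a vertex for each $A\subseteq n$, namely the subobject of $X^{2^A}$ formed by the families $(x_B)_{B\subseteq A}$ with $x_B\mathrel{R_i}x_{B\cup\{i\}}$ for all $B\subseteq A$ and $i\in A$. Its structure maps restrict a family to a face or duplicate it. An $n$-fold reflexive graph isomorphic to some $\bigbox_{i\in n}R_i$ is a \defn{parallelistic} $n$-fold equivalence relation, and is called distributive when $R$ is.

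\subsection{Earlier work}
The $3^n$-Lemma is due to Simeu and Van der Linden, and we know of no earlier proof besides theirs. We use none of its steps, apart from the classical facts recalled above. The ideas which replace them have the following sources.

Our implication from extensions to distributivity is a finite instance of the link between soft sheaves and distributive lattices of commuting congruences. This link was established by Gehrke and van Gool~\cite{GvG} and carried over to exact categories by Abbadini and Reggio~\cite{AR}. Lemma~\ref{Lemma Restriction} is the usual argument for Reedy fibrant diagrams and flabby sheaves.

Our converse adapts the classical induction behind the Chinese Remainder Theorem. Categorical versions of that theorem are due to Hoefnagel~\cite{Hoefnagel} and Gran~\cite{Gran}. Gran's induction is the closest to ours, but assumes that the whole lattice of equivalence relations is distributive.

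The identities~\eqref{Eq J} below are those of J\'onsson~\cite{Jonsson}, who showed that in any modular lattice they characterise the sets generating a distributive sublattice. We do not use his theorem; its special case in Theorem~\ref{Theorem Distributive} comes out of the proof. The same identities, and the lattice of upward closed sets, occur in Mochizuki and Yasuda's work on cubes in abelian categories~\cite{MY}. The dual identities occur in Ellis and Mikhailov's work on tuples of normal subgroups~\cite{EM}. Finally, Proposition~\ref{Proposition Kernel Pair} is a symmetric form of a criterion from~\cite{EGoeVdL}, which is quoted in~\cite{SVdL} and proved here.

\section{Extensions and \texorpdfstring{$3^n$}{3n}-diagrams in exact Mal'tsev categories}\label{Section Maltsev}
We first introduce the limits on which all proofs rest. We then compare extensions with $3^n$-diagrams, and finally with distributive tuples.

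\begin{definition}[Limit over an up-set]
An \defn{up-set} is a non-empty, upward closed subset $U$ of $2^n$. For an $n$-cube $F$ we put $F[U]=\lim_{K\in U}F_K$. An inclusion of up-sets $V\subseteq U$ induces a \defn{restriction} $F[U]\to F[V]$.
\end{definition}

Every up-set contains the element $n$, so the up-sets form a distributive lattice under union and intersection. An arrow of the poset $U\cup V$ lies in $U$ or in $V$, according to where its domain lies. A cone over $U\cup V$ is thus a pair of cones which agree over $U\cap V$:
\begin{equation}\label{Eq Glue}
F[U\cup V]=F[U]\times_{F[U\cap V]}F[V].
\end{equation}
For disjoint $I$, $J\subseteq n$ with $J\neq\emptyset$, we use the up-sets
\[
\up I=\{K\mid K\supseteq I\}\qquad\text{and}\qquad U(I,J)=\{K\mid K\supseteq I,\ K\cap J\neq\emptyset\}.
\]
Then $F[\up I]=F_I$ and $F[U(I,n\setminus I)]=M_I(F)$. For $m\notin I\cup J$, applying \eqref{Eq Glue} to $U(I,J)$ and $\up(I\cup\{m\})$ gives
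\begin{equation}\label{Eq Step}
F[U(I,J\cup\{m\})]=F[U(I,J)]\times_{F[U(I\cup\{m\},J)]}F_{I\cup\{m\}}.
\end{equation}

\begin{lemma}\label{Lemma Restriction}
If $F$ is an extension, then every restriction $F[U]\to F[V]$ is a regular epimorphism. In particular, so is every edge of $F$.
\end{lemma}
\begin{proof}
If $V\neq U$, choose $I$ maximal in $U\setminus V$. Then $V\cup\up I=V\cup\{I\}$ and $V\cap\up I=\up I\setminus\{I\}$. By~\eqref{Eq Glue}, the restriction $F[V\cup\{I\}]\to F[V]$ is a pullback of~$\mu_I$. Repeat until $U$ is reached, and compose.
\end{proof}

\begin{definition}[$n$-Fork, $3^n$-diagram]
A \defn{fork} is a reflexive graph $E_2\rightrightarrows E_1$ with a morphism $E_1\to E_0$ which coequalises its two arrows. It is \defn{left exact} when the graph is the kernel pair of the morphism, \defn{right exact} when the morphism is the coequaliser of the graph, and \defn{exact} when both hold.

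An \defn{$n$-fork} $E$ is a fork in the category of $(n-1)$-forks, a $0$-fork being an object. Its vertices are indexed by $\{0,1,2\}^n$. Fixing one coordinate gives an $(n-1)$-fork, called a \defn{slice}. Fixing all coordinates but one gives a fork, called a \defn{line}. We say that $E$ is left exact, right exact or exact when all of its lines are. A \defn{$3^n$-diagram} is an exact $n$-fork.
\end{definition}

The part of $E$ indexed by $\{0,1\}^n$ is an $n$-cube $\arr^n(E)$, with initial vertex $E_{1,\dots,1}$. The part indexed by $\{1,2\}^n$ is an $n$-fold reflexive graph $\grph^n(E)$. Conversely, an $n$-cube $F$ extends to an $n$-fork $\EqFork^n(F)$ by taking pointwise kernel pairs in one direction after another. An $n$-fold reflexive graph $G$ extends to an $n$-fork $\CoeqFork^n(G)$ by taking coequalisers in the same way.

\begin{remark}\label{Remark Formal}
Kernel pairs commute with kernel pairs, so $\EqFork^n(F)$ is left exact. A left exact $n$-fork is clearly recovered from its cube by this construction. The same holds for coequalisers. So, up to canonical isomorphism,
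\begin{align*}
\text{$E$ is left exact}\quad&\Longleftrightarrow\quad E=\EqFork^n(\arr^n(E)),\\
\text{$E$ is right exact}\quad&\Longleftrightarrow\quad E=\CoeqFork^n(\grph^n(E)).
\end{align*}
Moreover, for any $n$-cube $F$,
\begin{equation}\label{Eq Box}
\grph^n(\EqFork^n(F))=\bigbox_{i\in n}\Eq(f_i).
\end{equation}
Indeed, on generalised elements, taking the kernel pair in direction $i$ replaces a family of elements of $F_\emptyset$ by two such families with the same image under $f_i$. Doing so for each $i\in A$ produces the families of Subsection~\ref{Subsection Tuples}.
\end{remark}

\begin{proposition}\label{Proposition Kernel Pair}
Let $n\geq 2$. An $n$-cube $F$ is an extension if and only if, in each of the $n$ ways of viewing it as a morphism $D\to C$ of $(n-1)$-cubes, the cubes $D$ and $C$ and the pointwise kernel pair $\Eq(F)$ are extensions.
\end{proposition}
\begin{proof}
Under either hypothesis every edge of $F$ is a regular epimorphism, by Lemma~\ref{Lemma Restriction} applied to $F$ or to an $(n-1)$-dimensional face containing that edge.

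Fix a direction $m$ and put $N=n\setminus\{m\}$, so that $D_I=F_I$ and $C_I=F_{I\cup\{m\}}$ for $I\subseteq N$. The matching morphisms of $F$ at sets containing $m$ are those of $C$, and $\mu_N$ is an edge. For the remaining sets $I\subsetneq N$, put $J=N\setminus I$ and consider the square
\[
\xymatrix@R=1.8em{D_I \ar[r] \ar[d] & C_I \ar[d]\\ M_I(D) \ar[r] & M_I(C).}
\]
We have $M_I(C)=F[U(I\cup\{m\},J)]$. Also $M_I(D)=F[U(I,J)]$, because a cone over the members of $U(I,J)$ not containing $m$ extends uniquely to $U(I,J)$, along the arrows $K\setminus\{m\}\subseteq K$. By~\eqref{Eq Step}, the comparison morphism of the square is therefore the matching morphism $\mu_I$ of $F$.

All four sides are regular epimorphisms. If $F$ is an extension, this is Lemma~\ref{Lemma Restriction}. If $D$ and $C$ are extensions, it holds for three sides, hence for the bottom one by cancellation. Since limits commute, the morphism between the kernel pairs of the horizontal sides is the matching morphism of $\Eq(F)$ at $I$. By Lemma~\ref{Lemma Square}, it is a regular epimorphism if and only if $\mu_I$ is. As the vertical sides are the matching morphisms of $D$ and $C$, both implications follow.
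\end{proof}

\begin{theorem}[Extensions and $3^n$-diagrams]\label{Theorem Forks}
A left exact $n$-fork $E$ is exact if and only if $F=\arr^n(E)$ is an extension.
\end{theorem}
\begin{proof}
For $n=1$, a morphism is a regular epimorphism exactly when it is the coequaliser of its kernel pair. For $n\geq 2$ every line lies in a slice, so $E$ is exact if and only if all of its slices are. The three slices in a given direction are left exact, and their cubes are $C$, $D$ and $\Eq(F)$. Now use induction and Proposition~\ref{Proposition Kernel Pair}.
\end{proof}

\begin{theorem}[Extensions and distributivity]\label{Theorem Distributive}
For an $n$-tuple $R$ of equivalence relations on $X$, the following are equivalent:
\begin{tfae}
\item $Q(R)$ is an extension;
\item the $R_i$ generate a distributive sublattice;
\item $R$ is distributive, that is, it satisfies~\eqref{Eq D};
\item for all disjoint non-empty $I$, $J\subseteq n$,
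\begin{equation}\label{Eq J}\tag{J}
R^J\wedge R_I=\bigvee_{i\in I}(R^J\wedge R_i).
\end{equation}
\end{tfae}
Furthermore, every extension $F$ is isomorphic to $Q(R)$, where $R_i=\Eq(f_i)$.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii), and the last claim. Let $F$ be any extension, with $X=F_\emptyset=F[2^n]$ and $R_i=\Eq(f_i)$. For an up-set $U$, let $\theta(U)$ be the kernel pair of $X\to F[U]$. By~\eqref{Eq Glue}, the comparison morphism of the square
\[
\xymatrix@R=1.8em{X \ar[r] \ar[d] & F[V] \ar[d]\\ F[U] \ar[r] & F[U\cap V]}
\]
is $X\to F[U\cup V]$. This morphism and the four sides are regular epimorphisms by Lemma~\ref{Lemma Restriction}, so Lemma~\ref{Lemma Square} gives
\[
\theta(U\cup V)=\theta(U)\wedge\theta(V)\qquad\text{and}\qquad\theta(U\cap V)=\theta(U)\vee\theta(V).
\]
The up-sets form a distributive lattice, so the image of $\theta$ is a distributive sublattice. It contains each $R_i=\theta(\up\{i\})$. Moreover, $\up I=\bigcap_{i\in I}\up\{i\}$ gives $\theta(\up I)=R_I$, so that $F_I=X/R_I$.

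(ii) $\Rightarrow$ (iii). If some $J_i$ is empty, then \eqref{Eq D} is trivial. Otherwise it is an instance of the distributive law in the sublattice.

(iii) $\Rightarrow$ (iv). Take $J_0=J$, and for $J_1,\dots,J_k$ the singletons in $I$.

(iv) $\Rightarrow$ (i). Put $F=Q(R)$. We prove, by induction on the size of $J\neq\emptyset$ and for all $I$ disjoint from $J$, that
\begin{equation}\label{Eq Claim}
\text{$X\to F[U(I,J)]$ is a regular epimorphism with kernel pair $R_I\vee R^J$.}
\end{equation}
For $J=\{j\}$ this is the definition of $F_{I\cup\{j\}}$. To pass from $J$ to $J\cup\{m\}$, put $I'=I\cup\{m\}$. By~\eqref{Eq Step} and the induction hypothesis,
\[
F[U(I,J\cup\{m\})]=X/(R_I\vee R^J)\times_{X/(R_{I'}\vee R^J)}X/R_{I'}.
\]
Here $R_{I'}\vee R^J$ is the join of $R_I\vee R^J$ and $R_{I'}$. By Lemma~\ref{Lemma Square}, the morphism from $X$ to this pullback is a regular epimorphism with kernel pair
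\[
(R_I\vee R^J)\wedge R_{I'}=R_I\vee(R^J\wedge R_{I'})=R_I\vee\bigvee_{i\in I'}(R^J\wedge R_i)=R_I\vee R^{J\cup\{m\}}.
\]
The first equality is the modular law and the second is~\eqref{Eq J}. In the third, $R_I$ absorbs the terms with $i\in I$. This proves~\eqref{Eq Claim}. For $J=n\setminus I$ it says that the composite $X\to F_I\to M_I(F)$ is a regular epimorphism. Hence so is $\mu_I$.
\end{proof}

Together, these two theorems give the main result of~\cite{SVdL}, which is Theorem~3.23 there.

\begin{theorem}[Denormalised $3^n$-Lemma]\label{Theorem Denormalised}
For an $n$-fork $E$ in an exact Mal'tsev category, the following are equivalent:
\begin{tfae}
\item $E$ is a $3^n$-diagram;
\item $E=\EqFork^n(\arr^n(E))$, and $\arr^n(E)$ is an $n$-cubic extension;
\item $E=\CoeqFork^n(\grph^n(E))$, and $\grph^n(E)$ is a distributive parallelistic $n$-fold equivalence relation;
\item $E=\EqFork^n(\arr^n(E))$ and $E=\CoeqFork^n(\grph^n(E))$.
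\end{tfae}
\end{theorem}
\begin{proof}
Remark~\ref{Remark Formal} gives (i) $\Leftrightarrow$ (iv) and, with Theorem~\ref{Theorem Forks}, (i) $\Leftrightarrow$ (ii). If these conditions hold, then $\grph^n(E)$ is parallelistic by~\eqref{Eq Box} and distributive by Theorem~\ref{Theorem Distributive}, so (iii) holds.

Assume (iii), say $\grph^n(E)\cong\bigbox_{i\in n}R_i$ with $R$ distributive. By Theorems~\ref{Theorem Distributive} and~\ref{Theorem Forks}, the $n$-fork $E'=\EqFork^n(Q(R))$ is exact. By~\eqref{Eq Box}, its graph is $\bigbox_{i\in n}R_i$. So $E$ and $E'$ are right exact with isomorphic graphs, whence $E\cong E'$ and (i) holds.
\end{proof}

The other versions in~\cite[3.10, 3.15, 3.24]{SVdL} follow.

\begin{corollary}
The functors $\arr^n$ and $\grph^n$ restrict to equivalences from the category of $3^n$-diagrams to the categories of $n$-cubic extensions and of distributive parallelistic $n$-fold equivalence relations, with inverses $\EqFork^n$ and $\CoeqFork^n$. For any $n$-tuple $R$, the $n$-fork $\EqFork^n(Q(R))$ is a $3^n$-diagram if and only if $R$ is distributive.
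\end{corollary}
\begin{proof}
By the universal properties of kernel pairs and coequalisers, $\arr^n$ is fully faithful on left exact $n$-forks and $\grph^n$ on right exact ones. Theorem~\ref{Theorem Denormalised} identifies the images of the exact ones. The last claim combines Theorems~\ref{Theorem Forks} and~\ref{Theorem Distributive}.
\end{proof}

\section{The pointed \texorpdfstring{$3^n$}{3n}-Lemma}\label{Section Semiabelian}
In this section $\X$ is semi-abelian, and kernels take the place of kernel pairs.

\begin{definition}[$n$-Sequence]
An \defn{$n$-sequence} is a functor $E\colon(2\to1\to0)^n\to\X$, with lines and slices as before. It is \defn{left exact} when in each line the first arrow is the kernel of the second. It is \defn{right exact} when in each line the second arrow is the cokernel of the first. It is a \defn{$3^n$-diagram} when both hold.
\end{definition}

The parts of $E$ indexed by $\{0,1\}^n$ and $\{1,2\}^n$ are cubes, written $\epi^n(E)$ and $\mono^n(E)$. Completing a cube by kernels or by cokernels, one direction after another, defines the $n$-sequences $\KerSeq^n(F)$ and $\CokerSeq^n(G)$. The \defn{intersection cube} of normal subobjects $(K_i)_{i\in n}$ of $X$ consists of the $\bigwedge_{i\in A}K_i$, for $A\subseteq n$, and the inclusions between them. The next result is \cite[Theorem~4.5]{SVdL}.

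\begin{theorem}[$3^n$-Lemma]\label{Theorem Pointed}
For an $n$-sequence $E$ in a semi-abelian category, the following are equivalent:
\begin{tfae}
\item $E$ is a $3^n$-diagram;
\item $E=\KerSeq^n(\epi^n(E))$, and $\epi^n(E)$ is an $n$-cubic extension;
\item $E=\CokerSeq^n(\mono^n(E))$, and $\mono^n(E)$ is the intersection cube of a distributive $n$-tuple of normal subobjects;
\item $E=\KerSeq^n(\epi^n(E))$ and $E=\CokerSeq^n(\mono^n(E))$.
\end{tfae}
\end{theorem}
\begin{proof}
Kernels commute with kernels, and cokernels with cokernels. As in Remark~\ref{Remark Formal}, the two equalities in (iv) therefore express left and right exactness, so (i)~$\Leftrightarrow$~(iv).

Proposition~\ref{Proposition Kernel Pair} holds with $\K(F)$ in place of $\Eq(F)$: in its proof, use condition~(iv) of Lemma~\ref{Lemma Square} instead of condition~(iii). The induction of Theorem~\ref{Theorem Forks} then gives (i) $\Leftrightarrow$ (ii), since a morphism is a regular epimorphism exactly when it is the cokernel of its kernel.

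Taking the kernel in direction $i$ intersects a subobject of $F_\emptyset$ with $\K(f_i)$. So for any cube $F$, the cube $\mono^n(\KerSeq^n(F))$ is the intersection cube of the $\K(f_i)$. If $F$ is an extension, this tuple is distributive, by Theorem~\ref{Theorem Distributive} and the lattice isomorphism of Subsection~\ref{Subsection Context}. Thus (ii) and (iv) imply (iii).

Assume (iii), and let $R$ be the corresponding distributive tuple of equivalence relations. Then $Q(R)$ is an extension, so $E'=\KerSeq^n(Q(R))$ is a $3^n$-diagram, and $\mono^n(E')\cong\mono^n(E)$. Both $n$-sequences are right exact, so $E\cong E'$.
\end{proof}

\begin{corollary}
Let $(K_i)_{i\in n}$ be normal subobjects of $X$. Cokernels complete their intersection cube to a $3^n$-diagram if and only if the $K_i$ satisfy~\eqref{Eq D}, if and only if they generate a distributive lattice of normal subobjects.
\end{corollary}
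\begin{proof}
The $K_i$ are the edges of their intersection cube which end at $X$, so the cube determines the tuple. Apply Theorems~\ref{Theorem Pointed} and~\ref{Theorem Distributive}.
\end{proof}

\section{Final remarks}\label{Section Final}

\subsection{The inductive definition of an extension}\label{Subsection Inductive}
For $n\geq2$, view an $n$-cube $F$ as a square of $(n-2)$-cubes, in two directions $a$ and $b$. Let $G$ be the comparison morphism to the pointwise pullback, which is an $(n-1)$-cube. The inductive definition starts from the regular epimorphisms, and asks that $G$ and the four sides of the square be $(n-1)$-cubic extensions. We check that the notion of Subsection~\ref{Subsection Extensions} satisfies this recursion, so that the two definitions agree.

Let $\pi\colon 2^n\to2^{n-1}$ be direct image along the map which identifies $a$ with $b$. Then $G[U]=F[\pi^{-1}(U)]$ for every up-set $U$. For $U=\up K$, this is the definition of $G$ together with~\eqref{Eq Glue}. Any other up-set is a union of two smaller ones, so the formula follows from~\eqref{Eq Glue} by induction.

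If $F$ is an extension, then so is $G$ by Lemma~\ref{Lemma Restriction}, and so are the four sides by Proposition~\ref{Proposition Kernel Pair}. Conversely, if $I$ contains $a$ or $b$, then $\mu_I$ is a matching morphism of one of the two sides which end at $F_n$. If not, then $\pi^{-1}(\{\pi(I)\})=\{I\}$, and $\mu_I$ is the matching morphism of $G$ at $\pi(I)$.

\subsection{Closure properties}
If $Q(R)$ is an extension, then by Theorem~\ref{Theorem Distributive} so is $Q(S)$, for every finite tuple $S$ taken from the sublattice generated by the $R_i$. The entries of $S$ may be arbitrary lattice expressions, with no disjointness condition on their indices. The closure properties in \cite[Lemma~3.22]{SVdL}, which are a step in the original proof, are thus special cases of the theorem.

\end{document}
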